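# Brunn–Minkowski inequalities for chord integrals: a dimension-free range beyond $q=n+3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Brunn–Minkowski inequality for the chord integral $I_q$, with its equality case, for $n+3<q\le n+3.2$ in every dimension and for $5<q\le 5.6$ in the plane. Above $q=n+3$ it was known only on an interval whose length tends to zero superexponentially in $n$. It is known to fail for $q>n+3.8815$.

## 1. Introduction

For a convex body $K\subset\mathbb R^n$, $n\ge2$, let $I_q(K)=\int|K\cap\ell|^q\,d\ell$, where $d\ell$ is the invariant measure on lines. The problem is to find the exponents $q$ for which

$$I_q(K+L)^{\frac1{n+q-1}}\ge I_q(K)^{\frac1{n+q-1}}+I_q(L)^{\frac1{n+q-1}}\tag{BM}$$

holds for all convex bodies $K,L$.

### Previous results

- Li, Wan and Zhang [LWZ] proved (BM) for $q\in[1,n+2]\cup\{n+3\}$, and for $q\in[1,5]$ when $n=2$. The case $q=n+3$ rests on Hadwiger's inequality for the moment of inertia [H]. They also showed that (BM) fails for $q>n+1+\beta_*$, where $\beta_*\approx2.88147$.
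- Liu, Lu and Sun [LLS] proved (BM) for $0<q\le n+3+\eta_n$, with equality only for homothetic bodies. This is the best previous result we know of.

In [LLS], $\eta_n=\min\{\frac14,\,|B^n|/((n+2)C_n)\}$, where $C_n$ comes from a perturbation argument in John's position. That constant absorbs the product of the Payne–Weinberger constant $4n^2/\pi^2$ and the volume bound $n^n|B^n|$. Their argument therefore gives $\eta_n<n^{-n-2}$.

### New results

**Theorem 1.** *Suppose that either*

- *$n\ge2$ and $n+3<q\le n+3+\frac15$, or*
- *$n=2$ and $5<q\le5+\frac35$.*

*Then (BM) holds for all convex bodies $K,L\subset\mathbb R^n$, with equality if and only if they are homothetic.*

With [LLS], this gives (BM) for all $0<q\le n+3.2$, and for all $0<q\le5.6$ in the plane. We do not determine the exact threshold. The ranges $(n+3.2,\,n+1+\beta_*]$ for $n\ge3$ and $(5.6,\,3+\beta_*]$ for $n=2$ remain open.

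Throughout the paper,
$$p=q-n-1=2+\eta,\qquad H=p(p-1).$$
For a nonzero finite Borel measure $\nu$ on $S^{n-1}$, put
$$E(K)=\int_K\int_K\int_{S^{n-1}}|\theta\cdot(x-y)|^p\,d\nu(\theta)\,dx\,dy .$$
If $\nu$ is uniform, then $E$ is a constant multiple of $I_q$, by the classical formula $I_q(K)=\frac{q(q-1)}{n|B^n|}\int_K\int_K|x-y|^{q-n-1}dx\,dy$ for $q>1$. We prove the following stronger statement.

**Theorem 2.** *Let $K_t=(1-t)K+tL$. The function $t\mapsto\log E(K_t)-\delta\log|K_t|$ is concave on $[0,1]$ in each of these cases:*

*(a) $n\ge2$, $\nu$ is arbitrary, $0<\eta\le\frac15$ and $\delta=\eta/320$;*

*(b) $n=2$, $\nu$ is uniform, $0<\eta\le\frac35$ and $\delta=1/150$.*

**Proof of Theorem 1 from Theorem 2.** By homogeneity it suffices to take $E(K)=E(L)=1$ and $0<t<1$, and to show $E(K_t)\ge1$. Theorem 2 and the classical Brunn–Minkowski inequality give
$$\log E(K_t)\ge\delta\big(\log|K_t|-(1-t)\log|K|-t\log|L|\big)\ge0 .$$
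Equality forces equality in the classical inequality, hence homothety. The converse is clear. ∎

**Corollary 3.** *For $q$ as in Theorem 1, the chord measure $F_q(K,\cdot)$ determines $K$ up to translation.*

*Proof.* We follow the standard argument, as in [LWZ, LLS]. Let $m=n+q-1$. By [LXYZ], $\frac d{dt}\big|_{0^+}I_q(K+tL)=\int h_L\,dF_q(K,\cdot)$. In particular $\int h_K\,dF_q(K,\cdot)=mI_q(K)$. Theorem 1 makes $I_q(K+tL)^{1/m}$ concave in $t$ and gives
$$\int h_L\,dF_q(K,\cdot)\ge m\,I_q(K)^{1-1/m}I_q(L)^{1/m},$$
with equality only for homothetic bodies. If $F_q(K,\cdot)=F_q(L,\cdot)$, apply this in both orders. It follows that $I_q(K)=I_q(L)$ and that equality holds, so $K$ and $L$ are translates. ∎

**Remark.** The argument of [LLS] for $p>2$ applies to every $\nu$. No such argument can give part (b). Take $\nu=\delta_{e_1}+\delta_{e_2}$ and the rectangles $[0,1+t]\times[0,1-t]$. Then $E$ is proportional to $(1-t^2)^2\big((1+t)^p+(1-t)^p\big)$, an even function with second derivative $2(p^2-p-4)$ at $0$. So the inequality for general $\nu$ fails when $p>(1+\sqrt{17})/2\approx2.5616$.

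### Notation and method

As in [LLS] for $p\le2$, we pass to one-dimensional marginals. Let $\rho_t$ be a family of densities on $\mathbb R$. Dots denote $t$-derivatives at a fixed time at which $\int\rho=1$ and $\int\dot\rho=0$. Primes denote space derivatives. Define the *velocity* $v$ and the *defect* $\omega$ by
$$v(s)=\frac1{\rho(s)}\int_s^\infty\dot\rho,\qquad \omega=(v^2\rho)''-\ddot\rho .$$
Writing $\mathbb E$ for expectation under $\rho$, integration by parts gives
$$\int\psi\dot\rho=\mathbb E[\psi'v],\qquad \int\psi\ddot\rho=\mathbb E[\psi''v^2]-\int\psi\,d\omega.\tag{1}$$
In our settings $\omega$ is a nonnegative measure. The main new ingredients are sharp bounds for $v$ in terms of $\omega$ (Lemmas 4 and 9).

## 2. One-dimensional log-concave families

Call $f=e^{-\Phi(t,x)}$ on $\mathbb R\times\mathbb R^n$ *regular* if $\Phi$ is convex and $C^2$, has bounded Hessian, and satisfies $D_x^2\Phi\ge\varepsilon\,\mathrm{Id}$ for some $\varepsilon>0$.

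Regularity is preserved by forming $f(t,x)f(t,y)$, by invertible linear changes of $x$, and by integrating out some of the space variables. For the last operation, convexity and the lower bound follow from Prékopa's theorem [P], which says that marginals of log-concave functions are log-concave. The upper bound holds because the new Hessian is an average of the old one minus a covariance matrix. Gaussian decay justifies the differentiations and integrations by parts below.

In this section $\rho_t(s)=e^{-\varphi(t,s)}$ is regular on $\mathbb R\times\mathbb R$ and normalized as above. Then $v$ has polynomial growth and $v'=\varphi'v+\dot\varphi$. Put
$$A=v',\qquad B=\varphi''v+\dot\varphi'.$$
Direct differentiation and the convexity of $\varphi$ give
$$(A\rho)'=B\rho,\qquad \omega=\big(A^2+\varphi''v^2+2\dot\varphi'v+\ddot\varphi\big)\rho\ \ge\ \Big(A^2+\frac{B^2}{\varphi''}\Big)\rho.\tag{2}$$

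Let $F(s)=\int_{-\infty}^s\rho$, $G=1-F$, $l=F/\rho$ and $r=G/\rho$. Then
$$l'=1+\varphi'l,\qquad r'=\varphi'r-1,\qquad (l'\rho)'=\varphi''l\rho,\qquad (r'\rho)'=\varphi''r\rho .$$
Since $l'\rho\to0$ at $-\infty$ and $r'\rho\to0$ at $+\infty$, we have $l'\ge0\ge r'$.

Part (ii) of the next lemma is an infinitesimal stability estimate for the Prékopa–Leindler inequality in the transportation metric, in the spirit of Eldan and Klartag [EK]. Its constant $1$ is essential here.

**Lemma 4.** *Let $X$ have density $\rho$. Then*

*(i) $G(s)\,v'(s)^2\le|r'(s)|\,\omega([s,\infty))$ for every $s$;*

*(ii) $\operatorname{Var}v(X)\le\omega(\mathbb R)\operatorname{Var}X$.*

*Proof.* Any pair $(A,B)$ with $(A\rho)'=B\rho$ and polynomial growth on the relevant half-line satisfies
$$F(s)A(s)=\int_{-\infty}^s(l'A+lB)\rho,\qquad G(s)A(s)=-\int_s^\infty(r'A+rB)\rho.\tag{3}$$
For the pair $(r',\varphi''r)$, the second identity reads $\int_s^\infty(r'^2+\varphi''r^2)\rho=G|r'|$. Now apply Cauchy–Schwarz to the second identity for the pair in (2). This gives (i).

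For (ii), give pairs the inner product $\int(A\tilde A+B\tilde B/\varphi'')\rho$. Define
$$\mathbf g_s=-r'(s)\,(l',\varphi''l)\ \text{ on }(-\infty,s],\qquad \mathbf g_s=-l'(s)\,(r',\varphi''r)\ \text{ on }(s,\infty).$$
Since $l'G-r'F=1$, (3) gives $\langle\mathbf g_s,(A,B)\rangle=A(s)$. The first component of $\mathbf g_y$ is continuous, so (3) also applies to $\mathbf g_y$. Hence $\langle\mathbf g_s,\mathbf g_y\rangle=l'(s)|r'(y)|$ for $s\le y$. By Cauchy–Schwarz and (2), for $x_1<x_2$,
$$(v(x_2)-v(x_1))^2=\Big\langle\int_{x_1}^{x_2}\mathbf g_s\,ds,(A,B)\Big\rangle^2\le2\omega(\mathbb R)\iint_{x_1<s<y<x_2}l'(s)|r'(y)|\,ds\,dy .$$
Integrating against $\rho(x_1)\rho(x_2)$ over $x_1<x_2$ gives $\operatorname{Var}v(X)\le\omega(\mathbb R)\,T$, where
$$T=2\iint_{s<y}F(s)l'(s)\,G(y)|r'(y)|\,ds\,dy .$$

Put $\alpha=\int_{-\infty}^sF$ and $\beta=\int_s^\infty G$, and put
$$\tilde\alpha=Fl-\alpha=\int_{-\infty}^sFl',\qquad\tilde\beta=Gr-\beta=\int_s^\infty G|r'| .$$
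All four functions are nonnegative, and $T=\int(\tilde\alpha'\tilde\beta-\tilde\alpha\tilde\beta')$. From $l'r-lr'=l+r$ we get
$$\tilde\alpha'\tilde\beta-\tilde\alpha\tilde\beta'=F\beta+G\alpha+(\alpha\tilde\beta-\tilde\alpha\beta)'.$$
We have $\alpha\tilde\beta\to0$ at $+\infty$ and $\tilde\alpha\beta\to0$ at $-\infty$. The other two boundary terms contribute nonpositively. Therefore
$$T\le\int(F\beta+G\alpha)=2\iint_{s<y}F(s)G(y)\,ds\,dy=\operatorname{Var}X.\qquad∎$$

For the rest of this section, assume that every $\rho_t$ is even, and that $Z$ has density $\rho$ with $\mathbb EZ^2=1$. Then $v$ is odd and $\omega$ is even. Put $\tau=\mathbb E(|Z|-1)_+^2$.

**Lemma 5.** *We have $r\le\frac67$ on $[1,\infty)$, $\ \tau\le\frac9{25}$, and $\mathbb E|Z|^p\le16$ for $2\le p\le3$.*

*Proof.* Let $\lambda=\varphi'(1)\ge0$, and suppose $r(1)>\frac67$. Since $r'(1)\le0$, we have $\lambda<\frac76$. Log-concavity gives $\rho(s)\le\rho(1)e^{-\lambda(s-1)}$ for all $s$.

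For $s\ge1$ set $u=\int_1^s\rho/\rho(1)$. The last bound implies $s-1\ge u+\lambda u^2/2+\lambda^2u^3/3$. Hence
$$\int_1^\infty(s^2-1)\frac{\rho(s)}{\rho(1)}ds\ge\int_0^{6/7}\Big[2u+u^2+\lambda(u^2+u^3)+\lambda^2\big(\tfrac23u^3+\tfrac{11}{12}u^4\big)\Big]du\ge0.94+0.34\lambda+0.17\lambda^2 .$$
Since $e^y\le1+y+0.8y^2$ on $[0,\frac76]$, we also have
$$\int_0^1(1-s^2)\frac{\rho(s)}{\rho(1)}ds\le\int_0^1(2x-x^2)e^{\lambda x}dx\le0.67+0.42\lambda+0.24\lambda^2 .$$
The two left sides are equal because $\mathbb EZ^2=1$. This is impossible for $\lambda\le\frac76$. So $r\le r(1)\le\frac67$ on $[1,\infty)$.

Let $m_j=\mathbb E[(|Z|-1)^j;\,|Z|>1]$. Integration by parts gives $m_j\le\frac67\,j\,m_{j-1}$. Thus
$$1\ge m_0+2m_1+m_2\ge\big(\tfrac{49}{72}+\tfrac76+1\big)\tau,$$
so $\tau\le\frac9{25}$. Finally $m_j\le j!$, so $\mathbb E|Z|^p\le1+3m_1+3m_2+m_3\le16$. ∎

Define
$$R(s)=|s|^p-1-\tfrac p2(s^2-1).$$
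Bernoulli's inequality gives $R\ge0$. Also $R(1)=R'(1)=0$ and $R''\ge2\eta$ on $[1,\infty)$. Hence
$$R(s)\ge\eta(|s|-1)_+^2,\qquad \mathbb E|Z|^p=1+\mathbb ER(Z)\ge1+\eta\tau.\tag{4}$$

**Lemma 6.** *Let $0<\eta\le\frac15$, $c\in\mathbb R$ and $\tilde v(s)=v(s)-cs$. Then*
$$H\,\mathbb E\big[|Z|^\eta\tilde v^2\big]\le\big(3+\tfrac9{20}\eta\big)\mathbb E\tilde v^2+\int R\,d\omega+5\eta\tau c^2 .$$

*Proof.* On $[1,\infty)$ put $b=2\eta/(2-r)$. We first show that
$$Hs^\eta\le3+b\,(s-1-r)\qquad(s\ge1,\ 0\le r\le\tfrac67).\tag{5}$$
For fixed $s$ and $r$, the left side is convex in $\eta$ and the right side is affine in $\eta$. The case $\eta=0$ is trivial, so take $\eta=\frac15$. Then $H=2.64$, $b\in[\frac15,\frac7{20}]$, and the right side equals $\frac{17}5+b(s-3)$. It suffices to check the two extreme values of $b$. By the arithmetic–geometric mean inequality,
$$\frac{s+14}5\ge\Big(\big(\tfrac72\big)^4s\Big)^{1/5},\qquad\frac{7s+47}{20}\ge\Big(\tfrac74\big(\tfrac{47}{16}\big)^4s\Big)^{1/5}.$$
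Both $(\frac72)^4$ and $\frac74(\frac{47}{16})^4$ exceed $130>2.64^5$. This proves (5).

Next, integrate the derivative of $b\,(s-1)G\tilde v^2$ over $[1,\infty)$:
$$\int_1^\infty b\,(s-1-r)\tilde v^2\rho=\int_1^\infty(s-1)\big[b'G\tilde v^2+2bG\tilde vv'\big]-2c\int_1^\infty br\,(s-1)\tilde v\rho .$$
Since $b'=-b^2|r'|/(2\eta)$, Lemma 4(i) gives
$$2bG|\tilde vv'|\le2b|\tilde v|\sqrt{G|r'|\,\omega([s,\infty))}\le2\eta\,\omega([s,\infty))-b'G\tilde v^2 .$$
So the first integral on the right is at most $\int_1^\infty\eta(s-1)^2d\omega\le\int_1^\infty R\,d\omega$. For the second integral, use $br\le\frac32\eta$ and
$$3\eta|c|(s-1)|\tilde v|\le\tfrac9{20}\eta\,\tilde v^2+5\eta c^2(s-1)^2 .$$
Combine these bounds with (5), use $Hs^\eta\le3$ on $[0,1]$, and add the mirror image on $(-\infty,0]$. ∎

## 3. Proof of Theorem 2(a)

Let $f_t(x)=f(t,x)$ be regular on $\mathbb R\times\mathbb R^n$. Let $V(t)=\int f_t$, let $x_t$ be the barycenter of $f_t$, and put
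$$\Sigma_t=\int(x-x_t)(x-x_t)^\top f_t(x)\,dx.$$
The next lemma is the functional form of Hadwiger's inequality. The proof follows his method [H].

**Lemma 7.** *If $S\ne0$ is positive semidefinite, then $J(t)=\operatorname{tr}(S\Sigma_t)$ is log-concave.*

*Proof.* Fix $t_0,t_1$ with midpoint $\bar t$. First let $S=\xi\xi^\top$. The functions $P_\pm(t,c)=\int(\xi\cdot x-c)_\pm^2f_t$ are log-concave in $(t,c)$ by Prékopa's theorem, and $J(t)=\min_c(P_++P_-)(t,c)$.

Let $c$ be the minimizer at $\bar t$. For each $t$, the ratio $P_+/P_-$ decreases continuously from $\infty$ to $0$ in its second argument. So there is $y$ for which this ratio is the same at $(t_0,c-y)$ and at $(t_1,c+y)$. Denote the values at these two points by $P^0_\pm$ and $P^1_\pm$. Then
$$J(\bar t)\ge\sqrt{P_+^0P_+^1}+\sqrt{P_-^0P_-^1}=\sqrt{(P_+^0+P_-^0)(P_+^1+P_-^1)}\ge\sqrt{J(t_0)J(t_1)} .$$

For general $S$, multiply $f$ by an exponential in $t$ so that $J(t_0)=J(t_1)$. The symmetric matrix $S^{1/2}(\Sigma_{t_0}-\Sigma_{t_1})S^{1/2}$ is then traceless, so it has zero diagonal in some orthonormal basis $(e_i)$. Apply the rank-one case to each nonzero $\xi_i=S^{1/2}e_i$ and sum. This gives $J(\bar t)\ge J(t_0)$. ∎

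**Proposition 8.** *Let $0<\eta\le\frac15$ and $E(t)=\iiint|\theta\cdot(x-y)|^pf_t(x)f_t(y)\,d\nu(\theta)\,dx\,dy$. Then $\log E-\frac\eta{320}\log V$ is concave.*

*Proof.* Fix a time. Multiplying $f$ by the exponential of an affine function of $t$, we may assume that $V=1$ and $\dot V=0$ at that time. Put $\Omega=-\ddot V\ge0$ and $\sigma_\theta^2=\theta^\top\Sigma\theta$ at that time. Let $\langle\cdot\rangle$ denote the average over $\theta$ with respect to the probability measure proportional to $\sigma_\theta^p\,d\nu(\theta)$.

For each $\theta$, let $\rho_t$ be the image of $f_t(x)f_t(y)\,dx\,dy$ under the map $\theta\cdot(x-y)/(\sqrt2\sigma_\theta)$. This family is regular and even, has total mass $V(t)^2$, and has $\mathbb EZ^2=1$. By (1), $\omega(\mathbb R)=2\Omega$.

Let $v_\theta$ be the velocity of the marginal of $f_t$ in direction $\theta$, and let $X,Y$ be independent samples of that marginal. Its defect has mass $\Omega$. By (1),
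$$v(Z)=\mathbb E\Big[\frac{v_\theta(X)-v_\theta(Y)}{\sqrt2\,\sigma_\theta}\,\Big|\,Z\Big],\qquad Z=\frac{X-Y}{\sqrt2\,\sigma_\theta}.$$
Jensen's inequality and Lemma 4(ii) therefore give
$$N:=\langle\mathbb Ev^2\rangle\le\Omega.\tag{6}$$

Put $\bar a=\langle\mathbb E[Zv]\rangle$. We have $\langle\int s^2\rho_t\rangle=V(t)J(t)$, where $J$ is as in Lemma 7 with $S=\langle\theta\theta^\top/\sigma_\theta^2\rangle$. Here $J=1$ and $\dot J=2\bar a$, so $\ddot J\le4\bar a^2$. By (1),
$$\Big\langle\int s^2d\omega\Big\rangle=2N-\ddot V-\ddot J\ge2N+\Omega-4\bar a^2.\tag{7}$$

Let $M(t)=\int|s|^p\rho_t$, so that $E$ is a constant multiple of $\langle M\rangle$. For any $c\in\mathbb R$, completing a square and using (1) gives
$$\begin{aligned}
\langle M\rangle\frac{d^2}{dt^2}\log E&\le\big\langle\ddot M-2(p-1)c\dot M+(p-1)^2c^2M\big\rangle\\
&=\Big\langle H\,\mathbb E\big[|Z|^\eta(v-cZ)^2\big]-(1+\eta)c^2M-\int|s|^pd\omega\Big\rangle .
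\end{aligned}$$
Note that $\int|s|^pd\omega=\int R\,d\omega+\frac p2\int s^2d\omega-\eta\Omega$ and $\langle\mathbb E(v-cZ)^2\rangle=N-2c\bar a+c^2$.

Put $C=3+\frac9{20}\eta$. By Lemma 6, (4), (7) and $\tau\le\frac9{25}$, the last expression is at most
$$\Big[(C-p)N-\big(1-\tfrac\eta2\big)\Omega\Big]+\Big[2p\bar a^2-2Cc\bar a+\big(C-1-\eta+\tfrac9{25}\eta(4-\eta)\big)c^2\Big].$$
Since $C-p=1-\frac{11}{20}\eta>0$, (6) bounds the first bracket by $-\eta\Omega/20$. With $c=\frac{10}7\bar a$, the second bracket equals
$$\frac{-24+124\eta-36\eta^2}{49}\,\bar a^2,$$
which is nonpositive for $\eta\le\frac15$. Since $\langle M\rangle\le16$,
$$\frac{d^2}{dt^2}\log E\le-\frac\eta{320}\,\Omega=\frac\eta{320}\frac{d^2}{dt^2}\log V.\qquad∎$$

To pass to convex bodies we use the approximation from [LLS]. Let $D=\operatorname{conv}\big((\{0\}\times K)\cup(\{1\}\times L)\big)$. For $0<\varepsilon\le1$, let $\chi_\varepsilon$ be a smooth probability density supported in $\varepsilon B^{n+1}$, and put
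$$\Phi_\varepsilon=\frac{\operatorname{dist}(\cdot,D)^2*\chi_\varepsilon}{2\varepsilon}+\frac\varepsilon2|x|^2 .$$
Then $e^{-\Phi_\varepsilon}$ is regular, and it converges pointwise to $\mathbf 1_{K_t}(x)$ for $t\in[0,1]$. If $K,L\subset R_0B^n$, it is dominated by $\exp(-\frac12(|x|-R_0-1)_+^2)$. Proposition 8 and dominated convergence prove Theorem 2(a). ∎

## 4. Proof of Theorem 2(b)

Now $n=2$, $\nu$ is uniform and $0<\eta\le\frac35$.

### 4.1. Reduction

By continuity we may assume that $K$ and $L$ are polygons. For $0<t<1$ the polygons $K_t$ have fixed edge normals, and their vertices depend linearly on the support numbers.

As a function of the support numbers, $E/V^\delta$ is $C^2$, where $V$ denotes area. It is translation invariant and homogeneous of degree $m=p+4-2\delta\ge5$. It suffices to show that $(E/V^\delta)^{1/m}$ has nonpositive Hessian.

This Hessian annihilates the dilation and translation directions. So we may consider a polygon with area $1$ and centroid $0$, and a linear variation of its support numbers under which the area and the centroid are stationary. Put $\Omega=-\ddot V$. It is enough to prove
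$$\frac{\ddot E}E-\frac45\Big(\frac{\dot E}E\Big)^2\le-\frac\Omega{150}.\tag{8}$$

Let $\Sigma$ be the covariance matrix and $\sigma_\theta^2=\theta^\top\Sigma\theta$. Let $\langle\cdot\rangle$ be the average with weight proportional to $\sigma_\theta^p\,d\theta$.

### 4.2. Marginals of a polygon

Fix $\theta$ such that the vertices have distinct projections; this excludes finitely many directions. Let $\rho_t$ be the image of Lebesgue measure on the varying polygon under $x\mapsto\theta\cdot x/\sigma_\theta$. Let $X$ have density $\rho$. Then
$$\mathbb EX=\mathbb Ev=0,\qquad\mathbb EX^2=1,\qquad|X|\le\sqrt8 .$$
The last bound holds because a centered convex body in $\mathbb R^n$ with identity covariance lies in $\sqrt{n(n+2)}\,B^n$ [KLS, Theorem 4.1].

Let $P_j$ be the orthonormal Legendre polynomials on $[0,1]$, so that $P_1(u)=\sqrt3(2u-1)$. For an absolutely continuous $\phi=\sum\phi_jP_j$, Bessel's inequality gives
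$$\int_0^1u(1-u)\phi'(u)^2du\ge\sum_jj(j+1)\phi_j^2.\tag{9}$$
Let $Q=\sum_{j\ge1}c_jP_j$ be the quantile function of $X$. It is increasing, so $c_1\ge0$. Put
$$d=\sqrt{1-c_1^2}=\Big(\sum_{j\ge2}c_j^2\Big)^{1/2},\qquad N=\mathbb Ev^2,\qquad a=\mathbb E[Xv].$$
The number $d$ measures how far $X$ is from being uniform.

**Lemma 9.** *The defect $\omega$ is a nonnegative measure of mass $\Omega$ on $[-\sqrt8,\sqrt8]$. Moreover,*
$$\int s^2d\omega\ge2N,\qquad\int s^4d\omega\ge12\,\mathbb E[X^2v^2]-18a^2,\qquad a^2\le N\le\frac\Omega2(1-16d^2),\qquad d\le\frac14 .$$

*Proof.* The density $\rho_t$ is continuous, piecewise linear and concave on its support. Its slopes do not depend on $t$ for small $t$. So
$$\rho_t(s)=\sum_jm_j(s_j+tw_j-s)_+,$$
where $m_j>0$ at the two extreme nodes and $m_j<0$ at the others. Thus
$$\rho''=\sum m_j\delta_{s_j},\qquad(v\rho)''=\sum m_jw_j\delta_{s_j},\qquad\ddot\rho=\sum m_jw_j^2\delta_{s_j}.$$
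Differentiating $(v\rho)^2/\rho$ twice gives
$$\omega=2v'^2\rho\,ds-\sum_jm_j\big(w_j-v(s_j)\big)^2\delta_{s_j}.$$
On each outermost interval $v$ is constant and equals the $w_j$ of the extreme node. Hence $\omega\ge0$. Its mass is $\Omega$ by (1).

On functions of the nodes, consider the form $[\zeta,\zeta^*]=\sum m_j\zeta_j\zeta_j^*$. It is nondegenerate and has exactly two positive squares. For $\psi\in C^{1,1}$,
$$[\psi,1]=\mathbb E\psi'',\qquad[\psi,w]=\mathbb E[\psi''v].$$
So $w$ is orthogonal to $1,s,s^2$, while $[s^3,w]=6a$ and $[w,w]=-\Omega$. The Gram matrix of $1,s,s^2$ is
$$\begin{pmatrix}0&0&2\\0&2&0\\2&0&12\end{pmatrix}.$$

If $\zeta$ is orthogonal to $1$ and $s$, then $[\zeta,\zeta]\le0$. Otherwise $s$ and $\zeta$ would span a positive definite plane, and its negative definite complement would contain the null vector $1$. Consequently $[\zeta,\zeta]\le\frac12[\zeta,s]^2$ whenever $[\zeta,1]=0$.

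Taking $\zeta=sw$ and $\zeta=s^2w$ gives $\int s^2\ddot\rho\le0$ and $\int s^4\ddot\rho\le18a^2$. By (1), these are the first two inequalities.

The Gram matrix has two positive eigenvalues, so the form is negative definite on $\{1,s,s^2\}^\perp$. Fix $y$ in the interior of the support and let $\zeta=(s-y)_+$. Evaluate $F,G,\rho,v$ at $y$, where $F$ is the distribution function and $G=1-F$, and put $W=\int_y^\infty s\rho$. Then
$$[\zeta,w]=v\rho,\quad[\zeta,\zeta]=2G,\quad[\zeta,1]=\rho,\quad[\zeta,s]=2G+y\rho,\quad[\zeta,s^2]=6W-2yG+y^2\rho .$$
The projection $\zeta^\perp$ of $\zeta$ onto $\{1,s,s^2\}^\perp$ therefore satisfies
$$0\le-[\zeta^\perp,\zeta^\perp]=\tfrac12[\zeta,s]^2+[\zeta,1][\zeta,s^2]-3[\zeta,1]^2-[\zeta,\zeta]=\big(\tfrac32y^2-3\big)\rho^2+6W\rho-2FG .$$
By Cauchy–Schwarz, $(v\rho)^2$ is at most $\Omega$ times this quantity. Divide by $\rho$ and integrate in $y$, using $\int W\,dy=1$. This gives
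$$N\le\Omega\Big(\frac92-2\int\frac{FG}\rho\Big),$$
and shows that the bracket is nonnegative. By (9),
$$\int\frac{FG}\rho=\int_0^1u(1-u)Q'^2\ge2c_1^2+6d^2=2+4d^2 .$$
This proves the bounds on $N$ and $d$. The bound $a^2\le N$ is Cauchy–Schwarz. ∎

### 4.3. A lower bound for the potential

Put $k(z)=3^{-\eta/2}|z|^p$ and $U(s)=\mathbb E\,k(X-s)$.

**Lemma 10.** *For $|s|\le\sqrt8$,*
$$U(s)\ge\frac3{p+1}+\frac p2s^2+\frac{H\eta}{72}s^4-H\Big(\frac d4+\frac7{10}d^2\Big).$$

*Proof.* Let $x=s/\sqrt3$, so that $x^2\le\frac83$ and $|x|<\frac53$.

*Step 1: the uniform law.* We claim that
$$D(x):=\frac12\int_{-1}^1|\xi-x|^pd\xi-\frac1{p+1}-\frac p2x^2-\frac{H\eta}{24}x^4\ge0\qquad(|x|\le\tfrac53).$$
For $|x|\le1$ we have $D(x)=\frac1{p+1}\sum_{j\ge3}\binom{p+1}{2j}x^{2j}$, and all the coefficients are positive. So the claim holds there, and $D,D',D'',D'''$ are nonnegative at $1$.

The function $D$ is $C^3$, and $D''''<0$ on $(1,\infty)$. By Taylor's formula, $D(x)/(x-1)^3$ is decreasing on $(1,\infty)$. It therefore suffices to check $x=\frac53$:
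$$2(p+1)D(\tfrac53)=(\tfrac83)^{3+\eta}-(\tfrac23)^{3+\eta}-2-\tfrac{25}9(2+\eta)(3+\eta)-\tfrac{625}{972}\eta(1+\eta)(2+\eta)(3+\eta).$$
Use $(\frac23)^\eta\le1$ and $(\frac83)^\eta\ge\sum_{j=0}^4(0.98\eta)^j/j!$. The right side is then at least $\eta(0.83-0.75\eta-0.89\eta^2)$, which is positive for $0<\eta\le\frac35$.

*Step 2: comparison with the uniform law.* Let $\psi(u)=k'(P_1(u)-s)=\sum\psi_jP_j(u)$. Convexity of $k$ gives
$$U(s)=\int_0^1k(Q-s)\ge\int_0^1k(P_1-s)-(1-c_1)\psi_1-d\Big(\sum_{j\ge2}\psi_j^2\Big)^{1/2}.\tag{10}$$
By Step 1, the integral on the right is at least $\frac3{p+1}+\frac p2s^2+\frac{H\eta}{72}s^4$.

Let $\xi$ have density $\frac34(1-\xi^2)$ on $[-1,1]$, so that $\operatorname{Var}\xi=\frac15$. Put $T=|\xi-x|$. Integration by parts and (9) give
$$\psi_1=H\,\mathbb ET^\eta,\qquad\psi_1^2+3\sum_{j\ge2}\psi_j^2\le H^2\,\mathbb ET^{2\eta}.$$
By Jensen's inequality, $\psi_1\le H(\frac83+\frac15)^{0.3}<1.372H$. Since $d\le\frac14$, we have $1-c_1=d^2/(1+c_1)\le0.509\,d^2$. Thus $(1-c_1)\psi_1\le\frac7{10}Hd^2$.

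It remains to bound $\operatorname{Var}T^\eta$. We have
$$T^\eta=\eta(1-\eta)\int_0^\infty\min(T,y)\,y^{\eta-2}dy .$$
The variance of $\min(T,y)$ is at most $\operatorname{Var}\xi=\frac15$. It is also at most $\mathbb E(y-T)_+^2\le y^3/2$. Use the first bound for $y\ge1$ and the second for $y\le1$. Minkowski's inequality gives
$$\sqrt{\operatorname{Var}T^\eta}\le\frac\eta{\sqrt5}+\frac{\eta(1-\eta)}{\sqrt2(\eta+\frac12)}\le\frac\eta{\sqrt5}+\frac{3-2\eta}{8\sqrt2}<0.428<\frac{\sqrt3}4 .$$
Hence $\sum_{j\ge2}\psi_j^2\le H^2/16$. Insert these bounds in (10). ∎

### 4.4. Averaging over directions

This is the only step that uses the uniformity of $\nu$. Put $\bar a=\langle a\rangle$.

**Lemma 11.** $\langle a^2\rangle\le\bar a^2+\Omega/4$.

*Proof.* By (1), $a=\theta^\top\dot\Sigma\theta/(2\,\theta^\top\Sigma\theta)$. Diagonalize $\Sigma$ with its larger eigenvalue first, and take $\theta$ proportional to $\Sigma^{-1/2}(\cos\frac\phi2,\sin\frac\phi2)$. Under $\langle\cdot\rangle$, the angle $\phi\in\mathbb R/2\pi\mathbb Z$ has density proportional to $(1-\kappa\cos\phi)^{-1-p/2}$ for some $\kappa\in[0,1)$. Moreover,
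$$a=a_0+a_1\cos\phi+a_2\sin\phi,\qquad a_1^2+a_2^2\le\max a^2\le\Omega/2,$$
by Lemma 9. The functions $\cos\phi$ and $\sin\phi$ are uncorrelated, so it suffices to show that each has variance at most $\frac12$.

Let $\gamma_j=\langle\cos j\phi\rangle$. Integrate the derivatives of $\sin\phi\,(1-\kappa\cos\phi)^{-p/2}$ and of $\sin\phi\cos\phi\,(1-\kappa\cos\phi)^{-p/2}$ over the circle. This gives
$$\gamma_1=\kappa\big\langle1+\tfrac\eta2\sin^2\phi\big\rangle\ge\kappa,\qquad\gamma_2=\kappa\big\langle\cos\phi\,\big(1-(1-\tfrac\eta2)\sin^2\phi\big)\big\rangle .$$
The density increases with $\cos\phi$, so $\langle\cos\phi\;h(\sin^2\phi)\rangle\ge0$ for every $h\ge0$. Hence $0\le\gamma_2\le\kappa\gamma_1\le\gamma_1^2$. The two variances are $\frac{1+\gamma_2}2-\gamma_1^2$ and $\frac{1-\gamma_2}2$, and both are at most $\frac12$. ∎

### 4.5. Proof of (8)

Let $M(t)=\iint k(s-y)\rho_t(s)\rho_t(y)\,ds\,dy$, so that $E$ is a constant multiple of $\langle M\rangle$. Let $Y$ be an independent copy of $X$, and put
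$$Z=X-Y,\qquad\Delta=v(X)-v(Y),\qquad u=|Z/\sqrt3|^\eta .$$
By (1),
$$M=\mathbb E[uZ^2],\qquad\dot M=p\,\mathbb E[uZ\Delta],\qquad\tfrac12\ddot M=\tfrac H2\,\mathbb E[u\Delta^2]-\int U\,d\omega .$$

The weighted arithmetic–geometric mean inequality gives $(1-\frac\eta2)u^2\le(1-\eta)u+\frac\eta2u^{2/\eta}$. Equivalently,
$$u+\big(1-\tfrac\eta2\big)(u-1)^2\le1-\tfrac\eta2+\tfrac\eta6Z^2.\tag{11}$$
Since $\mathbb EZ^2=2$ and $\mathbb EZ^4=2\mathbb EX^4+6\le22$, this implies $M\le2+\frac83\eta\le3.6$.

For any $\mu\in\mathbb R$,
$$-\mu p(u-1)Z\Delta\le\frac H2\Big(1-\frac\eta2\Big)(u-1)^2\Delta^2+\frac{\mu^2p^2Z^2}{H(2-\eta)} .$$
Also $\mathbb E[Z\Delta]=2a$ and $\frac58M+\frac{2p^2}{H(2-\eta)}\le2.25+2.33<4.6$. Together with (11), these give
$$\tfrac12\ddot M-\mu\dot M+\tfrac58\mu^2M\le\tfrac H2\,\mathbb E\Big[\big(1-\tfrac\eta2+\tfrac\eta6Z^2\big)\Delta^2\Big]-\int U\,d\omega-2\mu pa+4.6\mu^2.\tag{12}$$

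We have $\mathbb E\Delta^2=2N$ and $\mathbb E[Z^2\Delta^2]=2N+2\mathbb E[X^2v^2]+4a^2$. By Lemma 9, the first term on the right of (12) is at most
$$H\big(1-\tfrac\eta3\big)N+\tfrac7{12}H\eta\,a^2+\frac{H\eta}{72}\int s^4d\omega .$$
By Lemmas 9 and 10,
$$\int U\,d\omega\ge\Big(\frac3{p+1}-\frac{Hd}4-\frac{7Hd^2}{10}\Big)\Omega+pN+\frac{H\eta}{72}\int s^4d\omega .$$
The fourth moments of $\omega$ cancel. The remaining coefficient of $N$ is $H(1-\frac\eta3)-p=\frac13p\eta(2-\eta)>0$, so we may insert $N\le\frac\Omega2(1-16d^2)$.

Now average over $\theta$, apply Lemma 11, and choose $\mu=p\bar a/4.6$. We obtain
$$\frac12\langle\ddot M\rangle-\frac25\frac{\langle\dot M\rangle^2}{\langle M\rangle}\le\big\langle\tfrac12\ddot M-\mu\dot M+\tfrac58\mu^2M\big\rangle\le\frac\Omega2\langle\Xi\rangle+\Big(\frac7{12}H\eta-\frac{p^2}{4.6}\Big)\bar a^2,$$
where
$$\Xi=\frac{p\eta(2-\eta)}3(1-16d^2)+\frac{Hd}2+\frac{7Hd^2}5+\frac{7H\eta}{24}-\frac6{p+1}.$$

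The coefficient of $\bar a^2$ is negative, because
$$\frac7{12}\cdot\frac{\eta(1+\eta)}{2+\eta}\le0.216<\frac1{4.6}.$$
For fixed $d\in[0,\frac14]$, each term of $\Xi$ is nondecreasing in $\eta$. At $\eta=\frac35$,
$$\Xi=1.456-\tfrac53+2.08\,d-5.824\,d^2\le1.456-\tfrac53+\frac{1.04^2}{5.824}<-0.024 .$$
Multiplying by $2/\langle M\rangle$ and using $\langle M\rangle\le3.6$ gives
$$\frac{\ddot E}E-\frac45\Big(\frac{\dot E}E\Big)^2\le-\frac{0.024}{3.6}\,\Omega=-\frac\Omega{150}.$$
This is (8), and Theorem 2(b) follows. ∎
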